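\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[intlimits]{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Periodic one-point difference operators and isospectral discretization of finite-gap operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\sloppy
\maketitle

\begin{abstract}
We extend the Dobrogowska--Mironov periodicity criterion to arbitrary irreducible spectral curves, and we determine when a periodic finite-gap operator with a smooth spectral curve is a limit of periodic one-point difference operators with the same curve. For a real $g$-gap Schr\"odinger operator, the least possible number of backward steps in a period of the grid is exactly $g-1$. On a uniform grid with $N$ nodes and $g\geq2$, the curve has to move by an amount of order $N^{-2}$, and this order is attained.
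\end{abstract}

\noindent
{Keywords: commuting difference operators, finite-gap operators, discretization}

\section{Introduction and Main Results}

The subject of this paper is the approximation of periodic commuting differential operators by periodic commuting difference operators with the same spectral curve.

Let $\Gamma$ be an irreducible projective curve, possibly singular, $q\in\Gamma$ a smooth point, and $k^{-1}$ a local parameter at $q$. Denote by $K$ the field of rational functions on $\Gamma$ and by $\mathcal R$ the ring of functions regular outside $q$. If $f=ck^m+O(k^{m-1})$, $c\neq0$, we call $m$ the degree of $f$ and $c$ its leading coefficient. A {\it one-point rank one ring} is the image $\mathcal A$ of an algebra homomorphism
$$
 \mathcal R\ni f\longmapsto L_f=cT^m+u_{f,m-1}(n)T^{m-1}+\ldots+u_{f,0}(n),\qquad T\psi_n=\psi_{n+1}.
$$

The theory of commuting difference operators goes back to Krichever \cite{Kri}, Mumford \cite{Mum}, and Krichever and Novikov \cite{KN}. Mauleshova and Mironov \cite{MM16} constructed one-point rank one rings from a smooth curve of genus $g$, a divisor $\gamma$ of degree $g$ and points $P_n$, $n\in\mathbb Z$, in general position. Dobrogowska and Mironov \cite{DM} showed that such a ring is $N$-periodic exactly when
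\begin{equation}\label{DM}
 P_{n+N}=P_n,\qquad (\lambda)=P_0+\ldots+P_{N-1}-Nq\quad\mbox{for some }\lambda\in\mathcal R.
\end{equation}
They also gave sufficient conditions for the coefficients to be real. Their aim was to discretize finite-gap operators by real periodic operators without changing the spectral curve. Since then it has been shown that every finite-gap Schr\"odinger operator is a limit of one-point operators with the same curve \cite{MM23}; see \cite{LMM} for other rank one rings, and \cite{MM24,MM26} for difference analogues of the Lam\'e and Treibich--Verdier operators. To our knowledge it has remained open whether the curve and the period can be preserved together. Theorems 2 and 3, our main results, answer this question.

We first remove the restrictions from the criterion (\ref{DM}). A {\it chain} is a sequence of $\mathcal R$-submodules $M_n\supset M_{n+1}$ of $K$, $n\in\mathbb Z$, such that $1\in M_0$ and the degrees of the nonzero elements of $M_n$ are exactly $n,n+1,\ldots$ Each $M_n$ contains a unique function $\psi_n=k^n+O(k^{n-1})$, and the $\psi_j$, $j\geq n$, form a basis of $M_n$. The one-dimensional module $M_n/M_{n+1}$ is supported at a point $P_n\neq q$. A chain is {\it maximal} if only the elements of $\mathcal R$ multiply every $M_n$ into itself. This is automatic for smooth $\Gamma$.

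\begin{theorem}
The relations $L_f\psi=f\psi$ define a bijection between one-point rank one rings and chains, and $u_{f,0}(n)=f(P_n)$. Moreover:

{\rm 1.} The ring is $N$-periodic if and only if there is $\lambda\in K$ with $\lambda M_n=M_{n+N}$ for all $n$. If the chain is maximal and all $P_n$ are smooth points, this is equivalent to {\rm(\ref{DM})}.

{\rm 2.} The ring is spanned by real operators if and only if $\Gamma$ has an antiholomorphic involution $\tau$ such that $\tau(q)=q$, $\overline{k\circ\tau}=k+O(1)$, and the map $f\mapsto f^*=\overline{f\circ\tau}$ preserves every $M_n$.
\end{theorem}

The language of chains follows Mumford \cite{Mum}. For smooth $\Gamma$, the module $M_0$ consists of the functions whose poles outside $q$ are bounded by an effective divisor $\gamma$, and $\psi_n$ is the Baker--Akhiezer function of \cite{MM16}. The last condition then reads $\tau(\gamma)=\gamma$, $\tau(P_n)=P_n$, so the reality conditions of \cite{DM} are also necessary. If the $P_n$ are singular, (\ref{DM}) does not imply periodicity (Section 4.1).

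Now let $\Gamma$ be smooth of genus $g\geq1$. Let $\Psi(x,P)=e^{xk}(1+O(k^{-1}))$ be Krichever's Baker--Akhiezer function with pole divisor $\gamma$, and let $\mathcal B$ be the ring of differential operators $B_f$, $f\in\mathcal R$, defined by $B_f\Psi=f\Psi$ \cite{Kri77}. We assume that the coefficients of $\mathcal B$ have a period $X>0$ and no real poles. If $\mathcal B$ contains an operator of order two, we take it in the form $H=\partial_x^2+u(x)$, conjugating by an exponential if necessary. In this case
$$
 \Gamma:\ w^2=\prod_{i=0}^{2g}(z-E_i),\qquad H\Psi=z\Psi,\qquad z=k^2,\quad w=k^{2g+1}+\ldots
$$

A {\it periodic discretization} of $\mathcal B$ consists, for infinitely many $N$, of an $N$-periodic one-point ring with the same $\Gamma,q,k$ and of nonzero {\it steps} $h_0,\ldots,h_{N-1}$ with sum $X$, subject to the following conditions as $N\to\infty$.
\begin{itemize}
\item $\max|h_n|\to0$, the nodes $x_n=h_0+\ldots+h_{n-1}$ stay bounded, and $\max|{\rm Im}\,x_n|\to0$.
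\item The divisor $\gamma^{(N)}$ of the ring tends to $\gamma$, and $\phi_n=h_0\cdots h_{n-1}\psi_n$ satisfies
\begin{equation}\label{conv}
 \phi_n-\Psi(x_n,\cdot)\to0,\qquad D\phi_n-\partial_x\Psi(x_n,\cdot)\to0,\qquad D=h_n^{-1}(T-1),
\end{equation}
uniformly in $0\leq n<N$ and locally uniformly on $\Gamma\setminus(\gamma\cup q)$.
\end{itemize}

\begin{theorem}
{\rm 1.} If $\mathcal B$ contains no operator of order two, then it has no periodic discretization with real steps.

{\rm 2.} Let $\mathcal B$ contain $H=\partial_x^2+u$ with real $u$. In any periodic discretization with real steps and real $L_z$, at least $g-1$ steps are negative when $N$ is large. Conversely, there is a periodic discretization, defined for all large $N$, with real steps and real $L_z,L_w$, in which exactly $g-1$ steps are negative and $N-2g+2$ steps are equal and positive. As an operator on $\phi$, its $L_z$ has the form
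$$
 (D+O(h_n))^2+u(x_n)+o(1).
$$

{\rm 3.} Let $g\geq2$. Put $\theta_0=\pi/6$ if $\mathcal B$ contains an operator of order two, and $\theta_0=\pi/4$ otherwise. A periodic discretization with $|\arg h_n|\leq\theta$ does not exist if $\theta<\theta_0$. It exists, for all large $N$, if $\theta>\theta_0$.
\end{theorem}

Thus positive steps suffice only in genus one, while complex steps always suffice. We do not decide the borderline case $\theta=\theta_0$. On a uniform grid the obstruction can be measured exactly, and no assumption on eigenfunctions is needed.

\begin{theorem}
Let $\mathcal B$ contain $H=\partial_x^2+u$, let $g\geq2$, and put $\varepsilon=X/N$.

{\rm 1.} Let $L=\varepsilon^{-2}(T^2+b_nT+c_n)$ be $N$-periodic operators such that $b_n\to-2$ and $c_n\to1$ uniformly as $N\to\infty$ along some sequence. Suppose that $L$ commutes with an operator $L'$ containing only nonnegative powers of $T$, and that $L'^2=\prod_{i=0}^{2g}(L-E_i')$. Then for large $N$
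$$
 \max_i|E_i'-E_i|\geq\kappa N^{-2},
$$
where $\kappa>0$ depends only on $H$ and $X$.

{\rm 2.} If $u$ is real, then for all large $N$ there is such a pair with real $N$-periodic coefficients for which
$$
 L=D^2+O(\varepsilon)D+u(n\varepsilon)+O(\varepsilon),\qquad D=\frac{T-1}{\varepsilon},\qquad E_i'=E_i+O(N^{-2}).
$$
\end{theorem}

The model example in \cite{DM} is the difference Lam\'e operator of \cite{MM18},
\begin{equation}\label{lame}
 \varepsilon^{-2}T_\varepsilon^2+\varepsilon^{-1}A_g(x,\varepsilon)T_\varepsilon+\wp(\varepsilon),\qquad T_\varepsilon\psi(x)=\psi(x+\varepsilon).
\end{equation}
Here $A_g$ is an explicit elliptic function of $x$, and $\varepsilon A_g\to-2$ uniformly away from the period lattice. Take real $\omega$ and imaginary $\omega'$ as half-periods. Then $-g(g+1)\wp(x+\omega')$ is a real smooth $g$-gap potential \cite{DMN}. Applying Theorem 3 on the grid $x_0+\varepsilon\mathbb Z$ with generic $x_0\in\omega'+\mathbb R$, we obtain the following.

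\begin{corollary}
For every $g\geq2$ and $\varepsilon=2\omega/N$ with $N$ large, the branch points of the spectral curve of {\rm(\ref{lame})} differ from those of the Lam\'e operator $\partial_x^2-g(g+1)\wp(x)$.
\end{corollary}

The coincidence of these curves, reported for small $g$ in \cite{DM} and \cite[Remark 2]{MMpos}, can therefore hold only for $g=1$.

Two known ideas lie behind the proofs. One is that a discrete step is a translation on the Jacobian \cite{Kri,KV}. The other is the Sheng--Suzuki argument for splitting methods, where a vanishing sum of cubes forces negative steps, and complex steps offer a way out \cite{Sh,Suz,BCM}.

\section{Proof of Theorem 1}

Let a chain be given and let $\deg f=m$. Then $f\psi_n\in M_n$ is a unique linear combination of $\psi_n,\ldots,\psi_{n+m}$, which defines $L_f$. Since the $\psi_n$ are linearly independent, $f\mapsto L_f$ is a homomorphism. Reduction modulo $M_{n+1}$ gives $u_{f,0}(n)=f(P_n)$.

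Conversely, let a ring be given. The formula $fe_n=\sum_iu_{f,i}(n)e_{n+i}$, where $u_{f,m}=c$, makes the vector space $M$ with basis $e_n$, $n\in\mathbb Z$, an $\mathcal R$-module. Define the degree and leading coefficient of a vector by its last nonzero coordinate. Under multiplication by $f$, degrees add and leading coefficients multiply, so $M$ has no torsion. The ring $\mathcal R$ has elements of all large degrees, so $\mathcal Re_n$ has finite codimension in the span of the $e_j$, $j\geq n$. Hence $M$ has rank one, and there is a unique embedding $M\to K$ with $e_0\mapsto1$. A relation $fe_n=f'e_0$ shows that the image $\psi_n$ of $e_n$ is $k^n+O(k^{n-1})$. The spans of the $\psi_j$, $j\geq n$, form the required chain. Any $K$-valued solution of the equations $L_f\psi=f\psi$ is a homomorphism $M\to K$, so {\it such a solution is unique up to a factor from $K$}. This proves the bijection.

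If the ring is $N$-periodic, then $\psi_{n+N}$ is again a solution. Hence $\psi_{n+N}=\lambda\psi_n$ with $\lambda=\psi_N$, and $\lambda M_n=M_{n+N}$. If, conversely, $\lambda M_n=M_{n+N}$, we normalize $\lambda=k^N+\ldots$ and get $\lambda\psi_n=\psi_{n+N}$. Then all $L_f$ are periodic.

Suppose that the chain is maximal and the $P_n$ are smooth. If $\lambda M_n=M_{n+N}$, then $\lambda\in\mathcal R$ by maximality, and $P_{n+N}=P_n$ because $M_n/M_{n+1}\cong M_{n+N}/M_{n+N+1}$. The composition factors of $M_0/\lambda M_0$ lie at $P_0,\ldots,P_{N-1}$. At a smooth point the length of this module is the order of $\lambda$. At a singular point the module vanishes, so $\lambda$ is invertible there by Nakayama's lemma. This gives (\ref{DM}). In the other direction, $M_{n+1}=\mathfrak m_nM_n$, where $\mathfrak m_n$ is the ideal of the smooth point $P_n$, and (\ref{DM}) means that $\mathfrak m_n\cdots\mathfrak m_{n+N-1}=\lambda\mathcal R$ for all $n$.

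If the ring is spanned by real operators, the formula $\overline{L_f}=L_{f^*}$ defines an antilinear involution of $\mathcal R$ which preserves degrees and conjugates leading coefficients. It comes from an antiholomorphic involution $\tau$ with $\tau(q)=q$ and $\overline{k\circ\tau}=k+O(1)$. The sequence $\psi_n^*$ solves the same equations as $\psi_n$, so $\psi_n^*=\psi_n$ and $M_n^*=M_n$. Conversely, $M_n^*=M_n$ implies $\psi_n^*=\psi_n$, and hence $\overline{L_f}=L_{f^*}$. This completes the proof of Theorem 1.

\section{Proof of Theorem 2}

We use the local parameter $s=-1/k$. Let $1=n_1<\ldots<n_g$ be the Weierstrass gaps at $q$. Choose a basis of holomorphic differentials such that
$$
 \omega_j=s^{n_j-1}(1+O(s))\,ds,\qquad \omega_1=(1+O(s^2))\,ds.
$$
If $\mathcal B$ has no operator of order two, then $n_2=2$, and the second condition is met by subtracting a multiple of $\omega_2$ from $\omega_1$. If $H\in\mathcal B$, then $n_j=2j-1$, and we take
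\begin{equation}\label{hyp}
 \omega_j=\frac{z^{g-j}dz}{2w}=s^{2j-2}G(s)\,ds,\qquad G(s)=\prod_i(1-E_is^2)^{-1/2}.
\end{equation}
Put $a_j(s)=\int_0^s\omega_j$, ${\bf a}=(a_1,\ldots,a_g)$ and ${\bf e}=(1,0,\ldots,0)$. We identify divisor classes of degree $g$ with points of the Jacobian $J$ by the Abel map based at $q$.

We need the following standard facts \cite{Kri77,Dub,DMN}. Let $J^\circ\subset J$ be the open set of classes $Z$ with $h^0(Z-q)=0$. A class $Z\in J^\circ$ contains a unique effective divisor $\gamma_Z$, and $q\notin\gamma_Z$. There is a unique function $\rho_Z=k+O(k^{-1})$ with poles bounded by $\gamma_Z+q$. Both depend analytically on $Z$ and on the curve. The zero divisor of $\Psi(x,\cdot)$ has class $Z(x)=[\gamma]-x{\bf e}$, and
$$
 \partial_x\Psi=\rho_{Z(x)}\Psi.
$$
The absence of real poles in $\mathcal B$ means that $Z(x)\in J^\circ$ for all real $x$. If $H\in\mathcal B$ and $u$ is real, then the $E_i$ and the points of $\gamma$ are real.

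By periodicity, $\Psi(x+X,P)=\mu(P)\Psi(x,P)$. The multiplier $\mu=\Psi(X,\cdot)$ is an eigenvalue of the monodromy matrix of $B_f-f(P)$, so it has no zeros or poles outside $q$. Hence $Z(X)=Z(0)$, that is, $X{\bf e}$ is a period vector. Fix a compact neighborhood $\mathcal C\subset J^\circ$ of the closed curve $Z(\mathbb R)$. Fix also a small closed disc $\Delta$ centered at $q$ which meets no $\gamma_Z$ with $Z\in\mathcal C$.

For a one-point ring with divisor $\gamma^{(N)}$ we have
\begin{equation}\label{div}
 (\psi_n)=\gamma(n)+P_0+\ldots+P_{n-1}-\gamma^{(N)}-nq,\qquad n\geq0,
\end{equation}
where $\gamma(n)$ is effective and $q\notin\gamma(n)$. The next two lemmas reduce Theorem 2 to the study of the equations
\begin{equation}\label{main}
 \sum_{n=0}^{N-1}a_j(s_n)=X\delta_{1j},\qquad j=1,\ldots,g,\qquad s_n=s(P_n).
\end{equation}

\begin{lemma}
In a periodic discretization with large $N$, all $P_n$ lie in $\Delta$, $s_n=h_n(1+O(h_n))$ uniformly in $n$, and {\rm(\ref{main})} holds.
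\end{lemma}
{\it Proof of Lemma 1.}
On $\partial\Delta$ the functions $\Psi(x_n,\cdot)$ are bounded away from zero and have winding number zero. By (\ref{conv}) the same holds for $\phi_0,\ldots,\phi_N$. Since $\gamma^{(N)}$ avoids $\Delta$, the function $\phi_n$ has exactly $n$ zeros in $\Delta$. By Theorem 1 the zeros of $\phi_N$ are $P_0,\ldots,P_{N-1}$, so these points lie in $\Delta$. Then (\ref{div}) shows that every $\gamma(n)$ avoids $\Delta$.

Consequently $\psi_{n+1}/\psi_n$ vanishes at $P_n$, and the function
$$
 \frac{D\phi_n}{\phi_n}-k=\frac{\psi_{n+1}}{\psi_n}-\frac1{h_n}-k
$$
is holomorphic in $\Delta$. By (\ref{conv}) it is uniformly bounded on $\partial\Delta$, hence in $\Delta$. Evaluating it at $P_n$, we get $1/s_n=1/h_n+O(1)$.

The function $\phi_N/\mu$ is holomorphic outside $q$ and tends to $1$ on $\partial\Delta$. By the maximum principle it is close to $1$ on $\Gamma\setminus\Delta$, so it has a single-valued logarithm there. Therefore $\oint_{\partial\Delta}\log(\phi_N/\mu)\,\omega_j=0$. On $\partial\Delta$ we have
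$$
 \log\frac{\phi_N}{\mu}=\frac Xs+\sum_{n=0}^{N-1}\log\Big(1-\frac{s_n}s\Big)+v(s),
$$
where $v$ is holomorphic in $\Delta$. Expanding the logarithms in powers of $s_n/s$ and integrating, we obtain (\ref{main}). This proves Lemma 1.

\begin{lemma}
For each large $N$ let nonzero numbers $s_0,\ldots,s_{N-1}$ satisfy {\rm(\ref{main})}, and put $h_n=a_1(s_n)$. Suppose that $\max|s_n|\to0$, $\sum|s_n|=O(1)$ and $\max|{\rm Im}\,x_n|\to0$. Then $\gamma$, the periodically extended points $P_n$ and the steps $h_n$ define a periodic discretization.
\end{lemma}
{\it Proof of Lemma 2.}
Define $Z_0=[\gamma]$ and $Z_{n+1}=Z_n-{\bf a}(s_n)$. By (\ref{main}), $\sum h_n=X$ and the sequence $Z_n\in J$ is $N$-periodic. For $0\leq n\leq N$,
$$
 Z_n=Z(x_n)+O\Big(\sum|s_l|^2\Big)=Z(x_n)+o(1).
$$
Hence $Z_n\in\mathcal C$ for all $n\in\mathbb Z$. Let $M_0$ be the module defined by $\gamma$, and let $M_{n+1}=\mathfrak m_nM_n$, $n\in\mathbb Z$. Since $h^0(Z_n-q)=0$, the Riemann--Roch theorem shows that the $M_n$ form a chain. By Abel's theorem (\ref{DM}) holds, so the corresponding ring is $N$-periodic.

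Write $\rho_n=\rho_{Z_n}$. The ratio $\psi_{n+1}/\psi_n=k+O(1)$ has poles bounded by $\gamma_{Z_n}+q$ and vanishes at $P_n$. Therefore
$$
 \frac{\psi_{n+1}}{\psi_n}=\rho_n+\beta_n,\qquad \beta_n=-\rho_n(P_n)=\frac1{s_n}+O(s_n).
$$
Since $h_n=s_n+O(s_n^3)$, this gives
$$
 D\phi_n=(\rho_n+\alpha_n)\phi_n,\qquad \alpha_n=\beta_n-\frac1{h_n}=O(h_n).
$$
On $\partial\Delta$, both $\log(\phi_{n+1}/\phi_n)$ and $\log(\Psi(x_{n+1},\cdot)/\Psi(x_n,\cdot))$ are equal to $h_n(\rho_{Z(x_n)}+o(1))$, uniformly in $n$. As $\sum|h_n|$ is bounded, (\ref{conv}) holds on $\partial\Delta$. Outside $\Delta$ the differences in (\ref{conv}) have poles bounded by the fixed divisor $\gamma$, so by the maximum principle they tend to zero locally uniformly off $\gamma$. The disc $\Delta$ can be taken arbitrarily small. This proves Lemma 2.

\medskip
If $H\in\mathcal B$, the operator $L_z$ of Lemma 2 can be written down. Let $\rho_n=k-u_n/(2k)+O(k^{-2})$. The equation $\partial_x\rho+\rho^2+u=k^2$ for $\rho=\rho_{Z(x)}$ shows that $u_n=u(x_n)+o(1)$. We have $(T-\beta_n)\psi_n=\rho_n\psi_n$, and hence
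$$
 (T-\beta_n)^2\psi_n=\big(\rho_n\rho_{n+1}+\beta_n(\rho_{n+1}-\rho_n)\big)\psi_n=\Big(z-\frac{u_n+u_{n+1}}2+O(k^{-1})\Big)\psi_n.
$$
The error term is an element of $M_n$ of degree less than $n$, so it vanishes. Passing from $\psi$ to $\phi$ replaces $T$ by $h_n^{-1}T$, and $L_z$ becomes
\begin{equation}\label{Lz}
 (D-\alpha_n)^2+\frac{u_n+u_{n+1}}2.
\end{equation}

We now turn to the assertions of Theorem 2.

\medskip
{\it Nonexistence in parts 1 and 3.} By Lemma 1, $n_2a_2(s_n)=h_n^{n_2}(1+o(1))$. All these numbers have positive real part if $n_2=2$ and the steps are real. The same is true if $|\arg h_n|\leq\theta<\theta_0=\pi/(2n_2)$. In both cases equation (\ref{main}) with $j=2$ fails.

\medskip
{\it The lower bound in part 2.} The number $s_n^{-2}=z(P_n)$ is a coefficient of $L_z$, so it is real. By Lemma 1, $s_n$ is real and has the sign of $h_n$. Consider the integer-valued function
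$$
 \nu(s)=\#\{n:s_n>s\}-\#\{n:s_n<-s\},\qquad s>0.
$$
It vanishes outside a small interval, on which $G>0$. By (\ref{hyp}) the $a_j$ are odd, so (\ref{main}) says that
\begin{equation}\label{mom}
 \int_0^\infty\nu(s)\,Q(s^2)\,G(s)\,ds=X\,Q(0)\qquad\mbox{for all polynomials $Q$ with }\deg Q\leq g-1.
\end{equation}
In particular $\nu\not\equiv0$. Let $\nu$ change sign at the points $t_1<\ldots<t_l$, and put $Q_0(s^2)=\prod(t_i^2-s^2)$. Then $\nu(s)Q_0(s^2)$ has constant sign. If $l\leq g-2$, the choice $Q=s^2Q_0$ contradicts (\ref{mom}). If $l=g-1$, the choice $Q=Q_0$ shows that the first sign of $\nu$ is positive. Thus, whether $l=g-1$ or $l\geq g$, there are points $y_1<\ldots<y_g$ with
$$
 (-1)^{i-1}\nu(y_i)\geq1.
$$
The function $\nu$ rises by at least $2$ from $y_{2i}$ to $y_{2i+1}$. If $g$ is even, it also rises by at least $1$ after $y_g$. So its upward jumps add up to at least $g-1$. Only negative $s_n$ produce upward jumps, and each contributes $1$. Hence at least $g-1$ steps are negative.

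\medskip
{\it The construction in part 2.} Put $\eta=N^{-1/3}$. We let $N-2g+2$ of the $s_n$ be equal to $\xi\eta^3$, and we let the others be
$$
 C\eta^2y_i,\quad -C\eta^2i,\qquad i=1,\ldots,g-1.
$$
Here $\xi,y_1,\ldots,y_{g-1}$ are unknowns and $C>0$ is a constant. Multiply the $j$-th equation in (\ref{main}), $j\geq2$, by $(2j-1)(C\eta^2)^{1-2j}$. The equal steps then contribute $(\xi/C)^{2j-1}\eta^{2j-4}(1+O(\eta))$. The system is now real analytic in $\eta$, and at $\eta=0$ it reads
$$
 \xi=X,\qquad \sum_{i=1}^{g-1}\big(y_i^{2j-1}-i^{2j-1}\big)=-\frac{\xi^3}{C^3}\,\delta_{2j},\quad j=2,\ldots,g.
$$
At $y_i=i$ the Jacobi matrix $((2j-1)i^{2j-2})$ of the sums is nondegenerate. So for large $C$ the limiting system has a nondegenerate solution with all $y_i>0$. Fix such a $C$. By the implicit function theorem, (\ref{main}) has a nearby real solution for all large $N$. It has exactly $g-1$ negative terms, $\max|s_n|=O(N^{-2/3})$ and $\sum|s_n|\to X$. Lemma 2 gives a periodic discretization. The divisor $\gamma$ and the points $P_n$ are real, so $L_z$ and $L_w$ are real by Theorem 1. The stated form of $L_z$ is (\ref{Lz}).

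\medskip
{\it Existence in part 3.} We may assume that $\theta_0<\theta<\pi/2$. Let $S$ be the open sector $|\arg\sigma|<\theta$, and put $V(\sigma)=(\sigma^{n_2},\ldots,\sigma^{n_g})$. We claim that the convex cone generated by $V(S)$ is all of $\mathbb C^{g-1}$. Otherwise some nonzero combination of $\sigma^{n_2},\ldots,\sigma^{n_g}$ has nonnegative real part on $S$. Its lowest term $c\sigma^m$ satisfies $2m\theta>\pi$, so this term has negative real part on a ray in $S$. Near the origin we get a contradiction.

Choose distinct positive $\sigma_1,\ldots,\sigma_g$. The generalized Vandermonde determinant $\det(\sigma_i^{n_j-1})$ is nonzero. Write $-\sum_{i\leq g}V(\sigma_i)$ as a positive combination of further vectors $V(\sigma_i)$, $\sigma_i\in S$, and average this relation with its complex conjugate. After rescaling we obtain finitely many points $\sigma_i\in S$ and weights $r_i>0$ with
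\begin{equation}\label{cub}
 \sum r_i=1,\qquad \sum r_i\sigma_i^{n_j}=X\delta_{1j},\quad j=1,\ldots,g.
\end{equation}
Choose integers $N_i=Nr_i+O(1)$ with sum $N$, and let $N_i$ of the $s_n$ be equal to $\sigma_i'/N$. After multiplication by $n_jN^{n_j-1}$, the equations (\ref{main}) for the $\sigma_i'$ are a holomorphic perturbation of (\ref{cub}) of size $O(1/N)$. Solving for $\sigma_1',\ldots,\sigma_g'$, with the other points fixed, we find a solution $\sigma_i'=\sigma_i+O(1/N)$. Order the $s_n$ so that the $i$-th value occurs $nr_i+O(1)$ times among the first $n$; for this, sort the pairs $(i,l)$, $1\leq l\leq N_i$, by $l/N_i$. Then $x_n=nX/N+O(1/N)$, and $h_n\in S$ for large $N$. Lemma 2 completes the proof of Theorem 2.

\section{Proof of Theorem 3}

For $E'$ near $E=(E_0,\ldots,E_{2g})$, denote by $\Gamma'$, $\omega_j'$ and ${\bf a}'$ the corresponding curve, differentials (\ref{hyp}) and integrals. Let $C$ be the cycle on $\Gamma$ with period vector $X{\bf e}$. Continue it to $\Gamma'$ and put
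$$
 p(E')=\Big(\oint_C\omega_1',\ldots,\oint_C\omega_g'\Big).
$$
The map $p$ is analytic, and $p(E)=X{\bf e}$.

We begin with part 1. We may assume that $\max|E_i'-E_i|\leq N^{-2}$.

\begin{lemma}
For large $N$ there is a function on $\Gamma'$ with divisor $P_0+\ldots+P_{N-1}-Nq$, where $s(P_n)=\varepsilon(1+o(1))$ uniformly in $n$.
\end{lemma}
{\it Proof of Lemma 3.}
Put $t=\varepsilon^2z$ and write solutions of $L\psi=z\psi$ as vectors $(\psi_n,\psi_{n+1})^{\top}$. The monodromy matrix $\Phi(z)$ is polynomial, and $\det\Phi=\prod_{n=0}^{N-1}(c_n-t)$. The operator $L'$ acts on these vectors by polynomial matrices $W_n(z)$. Since $L$ is periodic and commutes with $L'$,
$$
 W_{lN}=\Phi^lW_0\Phi^{-l},\quad l\in\mathbb Z,\qquad W_0^2=\prod_i(z-E_i').
$$

Let $|t-1|<1/10$, and let $N$ be so large that $|b_n+2|<1/10$ and $|c_n-1|<1/10$. The ratio $y_n=\psi_{n+1}/\psi_n$ satisfies $y_{n+1}=-b_n+(t-c_n)/y_n$. These maps are contractions of the disc $|y-2|\leq1/2$ into itself, so there is a periodic solution $y_n(t)$ in this disc, holomorphic in $t$. Hence $\Phi$ has holomorphic eigenvalues
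$$
 \lambda_+=\prod_{n=0}^{N-1}y_n,\qquad \lambda_-=\frac{\det\Phi}{\lambda_+},\qquad |\lambda_-|<1<|\lambda_+|,
$$
with holomorphic spectral projectors $\Pi_\pm$. The matrices
$$
 \Pi_\pm W_{lN}\Pi_\mp=(\lambda_+/\lambda_-)^{\pm l}\,\Pi_\pm W_0\Pi_\mp
$$
are holomorphic for every $l\in\mathbb Z$, while $\lambda_-$ vanishes at $t=c_0$. Therefore $\Pi_\pm W_0\Pi_\mp=0$, and $W_0$ commutes with $\Phi$.

The algebra $\mathbb C(z)[W_0]$ is the function field of $\Gamma'$, and it is its own centralizer among $2\times2$ matrices over $\mathbb C(z)$. So $\Phi$ defines a function $\lambda$ on $\Gamma'$ whose two values over $z$ are the eigenvalues of $\Phi$. This function has no poles except $q$, and all its zeros lie over the points $t=c_n$. The preimage of the disc $|t-1|<1/10$ in $\Gamma'$ consists of two discs, on which $s=\pm\varepsilon t^{-1/2}$. On one of them $\lambda=\lambda_-$, and on the other $\lambda=\lambda_+\neq0$. After applying the hyperelliptic involution if necessary, the zeros of $\lambda$ are the points $s=\varepsilon c_n^{-1/2}$, $0\leq n<N$. This proves Lemma 3.

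\medskip
By Abel's theorem, $\sum_n{\bf a}'(s(P_n))$ is a period vector of $\Gamma'$. It tends to $X{\bf e}$. The period lattice is discrete and depends continuously on $E'$, so for large $N$ this vector is $p(E')$. Comparing second components and using $p_2(E)=0$, we get
$$
 \frac{X^3}{3N^2}\,(1+o(1))=p_2(E')-p_2(E)=O\big(\max_i|E_i'-E_i|\big).
$$
This proves part 1. For part 2 we use a variational computation of Rauch type.

\begin{lemma}
The differential of $p$ at $E$ has rank $g$.
\end{lemma}
{\it Proof of Lemma 4.}
The product of $\mu$ and its image under the hyperelliptic involution is holomorphic on $\Gamma$, hence constant. So $d\log\mu=Q_1(z)\,dz/w$ with $\deg Q_1=g$. The periods of $d\log\mu$ lie in $2\pi i\mathbb Z$. By the Riemann bilinear relations there is an integral cycle $C'$ such that
$$
 \oint_{C'}\Omega=-\sum_P{\rm res}_P(\Omega\log\mu)
$$
for every meromorphic differential $\Omega$ without residues. Taking $\Omega=\omega_j$ and using $\log\mu=-X/s+O(1)$, we see that $C'=C$ in homology.

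Suppose that $\sum_jd_j\,\partial p_j/\partial E_i=0$ for all $i$, and put $Q_2=\sum_jd_jz^{g-j}$. Then
$$
 \oint_C\Omega_i=0,\qquad \Omega_i=\frac{Q_2(z)\,dz}{(z-E_i)\,w}.
$$
The differential $\Omega_i$ vanishes at $q$. Its only possible pole is a double pole without residue at the branch point $E_i$. In the local parameter $\sqrt{z-E_i}$ one finds that the residue of $\Omega_i\log\mu$ there is a nonzero multiple of $Q_1(E_i)Q_2(E_i)$. So the polynomial $Q_1Q_2$, of degree at most $2g-1$, has $2g+1$ roots. Hence $Q_2=0$. This proves Lemma 4.

\medskip
Let $u$ be real. Since $p(E)$ is real, complex conjugation preserves the class of $C$, and so $p$ is real for real $E'$. Consider the equation
\begin{equation}\label{unif}
 \frac X\varepsilon\,{\bf a}'(\varepsilon)=p(E').
\end{equation}
Its left-hand side is real analytic in $(E',\varepsilon^2)$, and at $\varepsilon=0$ it equals $X{\bf e}$ for all $E'$. By Lemma 4 and the implicit function theorem there is a real solution $E'=E+O(\varepsilon^2)$.

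Take $\varepsilon=X/N$, a real divisor $\gamma'=\gamma+O(\varepsilon^2)$ on $\Gamma'$, and $P_n=P$ for all $n$, where $s(P)=\varepsilon$. By (\ref{unif}), the classes $Z_n=[\gamma']-\frac nNp(E')$ form an $N$-periodic sequence, and for $0\leq n\leq N$ they are within $O(\varepsilon^2)$ of $Z(n\varepsilon)$. As in the proof of Lemma 2, these data define an $N$-periodic ring on $\Gamma'$, and it is real by Theorem 1. Let $L,L'$ be $L_z,L_w$ with $T$ replaced by $T/\varepsilon$. Then $L$ is given by (\ref{Lz}) with $h_n=\varepsilon$, where
$$
 u_n=u(n\varepsilon)+O(\varepsilon^2),\qquad \alpha_n=-\rho_n(P)-\frac1\varepsilon=-\frac\varepsilon2\,u(n\varepsilon)+O(\varepsilon^2).
$$
In particular $\alpha_{n+1}-\alpha_n=O(\varepsilon^2)$. Expanding the square in (\ref{Lz}) gives the stated form of $L$. This completes the proof of Theorem 3.

\subsection{Examples}

1. Let $\mathcal R=\mathbb C[k^2,k^3]$, so that $\Gamma$ is the cuspidal cubic. Put
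$$
 \psi_n=k^n+d_nk^{n-1},\qquad d_{2j}=j^2,\quad d_{2j+1}=0.
$$
The modules $M_n=\mathbb C\psi_n+k^{n+1}\mathbb C[k]$ for even $n$ and $M_n=k^n\mathbb C[k]$ for odd $n$ form a chain. It is maximal because $kM_2\not\subset M_2$. All $P_n$ coincide with the cusp, and $\lambda=k^2$ has a double zero there and a double pole at $q$. Nevertheless
$$
 L_{k^2}=T^2+(d_n-d_{n+2})T
$$
has no period. So the smoothness of the $P_n$ cannot be omitted in part 1 of Theorem 1.

\medskip
2. The effect described in Corollary 1 can be seen directly in the hyperbolic limit $\zeta(x)=\coth x-x/3$, $\wp=-\zeta'$. For $g=2$ the coefficient in (\ref{lame}) is
$$
 A_2=-\frac32\big(\zeta(\varepsilon)+\zeta(3\varepsilon)+\zeta(x-2\varepsilon)-\zeta(x+2\varepsilon)\big).
$$
Put $c=\coth\varepsilon$. As $x\to+\infty$, $A_2$ tends to $A_\infty=-6c(c^2+1)/(3c^2+1)$. The symbol $y^2+A_\infty y+\wp(\varepsilon)$ of the limiting operator has its branch point at
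$$
 z=\wp(\varepsilon)-\frac{A_\infty^2}4=-2+\frac4{3(3c^2+1)^2}.
$$
For $\partial_x^2-6\wp(x)$ the corresponding branch point is $z=-2$.

\end{document}
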